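\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Self-dual representations of metaplectic groups]{Self-dual representations of metaplectic groups and root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
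\maketitle

\section*{\bf Introduction}

An irreducible self-dual complex representation $\pi$ of a $p$-adic group carries exactly one line of invariant bilinear forms. Its {\it sign}, or Frobenius--Schur indicator, $c(\pi)$ is $+1$ if these forms are symmetric and $-1$ if they are alternating. For unitary $\pi$, the sign tells us whether $\pi$ has a model over $\R$. We determine it here for all the genuine representations of the $p$-adic metaplectic groups.

Let $k$ be a finite extension of $\Q_p$, with $p=2$ allowed, and let $G_n=\Mp_{2n}(k)$ be the nontrivial double cover of $\Sp_{2n}(k)$. Fix a nontrivial additive character $\psi$ of $k$. By the work of Gan and Savin \cite{GS}, the irreducible genuine representations of $G_n$ are the $\pi(\phi,\eta)$, where $\phi$ is a $2n$-dimensional symplectic representation of $W'_k=W_k\times\SL_2(\C)$, and $\eta$ is a character of the component group $S_\phi$ of its centralizer in $\Sp_{2n}(\C)$. If $\phi'$ is a symplectic summand of $\phi$, let $[\phi']\in S_\phi$ be the class of the element which is $-1$ on $\phi'$ and $1$ on its complement. The root number $\eps(\phi')=\eps(\frac12,\phi',\psi)$ is $\pm1$ and is independent of $\psi$.

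Let $\chi=(-1,\cdot)_k$ be the quadratic character given by the Hilbert symbol, and put $\kappa=\chi(-1)$. Thus $\kappa=-1$ exactly when $k$ has odd degree over $\Q_2$. If $\chi\neq1$, put $E=k(i)$ with $i^2=-1$, and write $\Ind$ for induction from $W'_E$ to $W'_k$. By a {\it splitting} of $\phi$ we mean a pair $(\alpha,\beta)$ of representations of $W'_E$, with $\alpha$ conjugate-symplectic in the sense of \cite[\S3]{GGP} and $\beta$ symplectic, such that
$$\phi\,\simeq\,\Ind\alpha\oplus\Ind\beta .$$
We regard $\det\alpha$ as a character of $E^\times$.

\begin{thmA}
Let $\pi=\pi(\phi,\eta)$ be an irreducible genuine representation of $\Mp_{2n}(k)$.

{\rm (a)} If $-1$ is a square in $k$, then $\pi$ is self-dual and
$$c(\pi)\,=\,\eta([\phi])\,\eps(\phi).$$

{\rm (b)} If $-1$ is not a square in $k$ and $\pi$ is self-dual, then $\phi$ has a splitting, and for every splitting $(\alpha,\beta)$,
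$$c(\pi)\,=\,\kappa^{\lfloor n/2\rfloor}\;\eta([\Ind\beta])\;\eps(\beta)\;\det\alpha(i).$$
\end{thmA}

No hypothesis of genericity, temperedness or tameness is made. The right side of (a) is the central sign of $\pi$, recalled in section 1, so in that case the central character decides the matter. In case (b) it does not, as one sees already for irreducible parameters.

\begin{corB}
Suppose that $-1$ is not a square in $k$ and that $\kappa^n=1$. Let $\phi=\Ind\rho$ be irreducible and symplectic, and let $\pi^\pm$ be the member of its packet with $\eta([\phi])=\pm1$. Then $\pi^+$ and $\pi^-$ are self-dual and have different central characters, and exactly one of the following holds.

{\rm (i)} $\rho$ is symplectic, and $c(\pi^\pm)=\pm\eps(\phi)$.

{\rm (ii)} $\rho$ is conjugate-symplectic, and $c(\pi^+)=c(\pi^-)=\kappa^{\lfloor n/2\rfloor}\det\rho(i)$.
\end{corB}

For the finite groups $\Sp_{2n}(\mathbb F_q)$ with $q$ odd, Gow \cite{Go} showed that the sign is always given by the action of $-1$. Prasad \cite{Pr} used the uniqueness of Whittaker models to find the sign of a generic representation of a quasi-split $p$-adic group. His criterion needs an element of the torus which acts by $-1$ on all the simple root spaces, and $\Sp_{2n}(k)$ has one only when $-1$ is a square. Roche and Spallone \cite{RS} gave a reduction to tempered representations for linear groups, and Prasad and Ramakrishnan \cite{PR} expressed the sign in terms of the parameter for the discrete series of the inner forms of $\GL_n$. For covering groups, the results known to us are in semisimple rank one. The preprint \cite{X1} proves an analogue of Prasad's criterion for generic representations of $\Mp_2(k)$, and \cite{X2} treats the distinguished representations of the double cover of $\GL_2(k)$ when $-1$ is a square.

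\medskip

Part (a) is proved locally, through the theta correspondence. For part (b) we first reduce to the discrete series, and then use the relation
$$\prod_v c(\Pi_v)\,=\,1$$
for a self-dual automorphic representation $\Pi$ of multiplicity one. This relation, and its use to move a sign from one place to another, are due to Prasad and Ramakrishnan \cite[Theorem C]{PR}. For the metaplectic group over a number field $F$, the parameter of a self-dual $\Pi$ is invariant under the quadratic character of $F(i)/F$, and infinitely many places can have any given splitting behaviour in that extension. At the split places part (a) applies. Their total contribution can be evaluated by the multiplicity formula of Gan and Ichino \cite{GI}, and this produces the factors $\eps(\beta)$ and $\det\alpha(i)$. Two rounds of globalization bring the problem down to $\Mp_2$. There a third settles one member of each packet, and conjugation by $\GL_2(k)$ takes care of the other.

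The endoscopic classification of Arthur \cite{Ar} and Mok \cite{Mok} is used as a black box. It enters already in the definition of $\pi(\phi,\eta)$.

\section{\bf Results on metaplectic groups which we use}

We identify irreducible representations of $\GL_m(k)$ with their parameters, so that $\det\tau$ is the central character of $\tau$. Recall that $\eps(\tau\oplus\tau^\vee)=\det\tau(-1)$. The group $S_\phi$ is the $\Z/2$-vector space with basis the $[\tau]$, for $\tau$ running over the distinct irreducible symplectic summands of $\phi$. The symbol $[\phi']$ is additive in $\phi'$, and $[\tau\oplus\tau^\vee]=0$. We put $G_0=\{\pm1\}$.

In the Weil representation $\omega_\psi$ of $G_m$ on $\mathcal S(k^m)$, an element $\tilde a$ above the element $a$ of the Siegel Levi subgroup $\GL_m(k)$ acts by
\begin{equation}\label{weil}
\omega_\psi(\tilde a)f(x)=\chi_\psi(\tilde a)\,|\det a|^{1/2}f({}^ta\,x).
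\end{equation}
Here $\chi_\psi$ is a genuine unitary character with $\chi_\psi^2=\chi\circ\det$. We write $\tilde\tau=\chi_\psi\otimes\tau$, and use $\times$ and $\rtimes$ for normalized parabolic induction. The {\it central sign} of $\pi$ is $z_\psi(\pi)=\pi(\zeta)/\chi_\psi(\zeta)$, where $\zeta\in G_n$ lies above $-1$.

The next theorem is contained in \cite[Theorems 1.1, 1.3, 1.4, 8.1 and 12.1]{GS}, with \cite{GT} supplying Howe duality for all $p$. See also \cite[\S5]{GI} and \cite{Ha} for (ii), \cite{Li2} for (v), and \cite{MVW,Su} for the contragredient.

\begin{thm}\label{llc}
{\rm (i)} Let $\phi=\phi_0\oplus\bigoplus_j(\tau_j|\cdot|^{s_j}\oplus\tau_j^\vee|\cdot|^{-s_j})$, with $\phi_0$ and the $\tau_j$ bounded and $s_1>\dots>s_r>0$. Then $S_\phi=S_{\phi_0}$, and $\pi(\phi,\eta)$ is the Langlands quotient of $\tilde\tau_1|\cdot|^{s_1}\times\dots\times\tilde\tau_r|\cdot|^{s_r}\rtimes\pi(\phi_0,\eta)$.

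{\rm (ii)} If $\phi=\phi_0\oplus\tau\oplus\tau^\vee$ is bounded, then $\tilde\tau\rtimes\pi(\phi_0,\eta_0)$ is the multiplicity free sum of the $\pi(\phi,\eta)$ with $\eta$ extending $\eta_0$.

{\rm (iii)} The representation $\pi=\pi(\phi,\eta)$ is in the discrete series if and only if $\phi$ is a sum of distinct irreducible symplectic representations. In that case there are a quadratic space $V$ of dimension $2n+1$ and a discrete series representation $\sigma$ of $\OO(V)$ such that $\Hom_{G_n\times\OO(V)}(\mathcal S(V^n),\pi\otimes\sigma)$ has dimension one, $\mathcal S(V^n)$ being the Weil representation.

{\rm (iv)} $z_\psi(\pi(\phi,\eta))=\eta([\phi])\,\eps(\phi)$.

{\rm (v)} Let $g\in\GSp_{2n}(k)$ have multiplier $a$, and put $\chi_a=(a,\cdot)_k$. Conjugation by $g$ lifts uniquely to $G_n$, and $\pi(\phi,\eta)^g\simeq\pi(\phi\chi_a,\eta_a)$, where
$$\eta_a([\tau\chi_a])=\eta([\tau])\,\eps(\tau)\,\eps(\tau\chi_a)\,\chi_a(-1)^{\dim\tau/2}.$$
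For $a=-1$ this is the contragredient of $\pi(\phi,\eta)$.
\end{thm}

So $\pi(\phi,\eta)$ is self-dual if and only if
\begin{equation}\label{sd}
\phi\chi\simeq\phi\quad\text{and}\quad \eta([\tau])\,\eta([\tau\chi])=\eps(\tau)\,\eps(\tau\chi)\,\kappa^{\dim\tau/2}
\end{equation}
for all the irreducible symplectic summands $\tau$ of $\phi$. This is automatic if $\chi=1$.

The global input is \cite[Theorems 1.1 and 1.4]{GI}. The hypothesis made there about non-split orthogonal groups is proved in \cite{Is}.

\begin{thm}\label{mult}
Let $F$ be a number field, with a fixed nontrivial character of $\A_F/F$. Let $\Phi$ be a formal sum of distinct self-dual cuspidal representations $\Phi_j$ of general linear groups over $F$, of total degree $2n$, such that each $L(s,\Phi_j,\wedge^2)$ has a pole at $s=1$. Let $\eta_v$ be characters of the groups $S_{\Phi_v}$, almost all trivial, such that
\begin{equation}\label{amf}
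\prod_v\eta_v([\Phi_{j,v}])=\eps(\tfrac12,\Phi_j)\qquad\text{for all }j.
\end{equation}
Then $\bigotimes_v\pi(\Phi_v,\eta_v)$ occurs with multiplicity one in the genuine discrete spectrum of $\Mp_{2n}(\A_F)$.
\end{thm}

\section{\bf Signs and parabolic induction}

For unitary representations it is convenient to work with antilinear operators. Let $\pi$ be an irreducible unitary representation of a group with an involution $\theta$, and let $\nu$ be a $\theta$-invariant character with $\nu^2=1$. A nonzero form with $b(\pi(g)x,\pi(\theta g)y)=\nu(g)b(x,y)$ is, after scaling, $\langle x,Jy\rangle$ for an antiunitary $J$ satisfying $J\pi(g)=\nu(g)\pi(\theta g)J$. By Schur's lemma $J^2=\pm1$, and $b(y,x)=J^2\,b(x,y)$. We use the following form of the argument of \cite{Pr}.

\begin{lemma}\label{anti}
Let $J,J'$ be antilinear operators with squares $\pm1$ on spaces $X,X'$. If $T:X\to X'$ is a nonzero linear map with $J'TJ^{-1}\in\C T$, then $J^2=J'^2$.
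\end{lemma}

\begin{proof}
If $J'TJ^{-1}=tT$, then $J'^2TJ^{-2}=|t|^2T$.
\end{proof}

Let $Q$ be the $m\times m$ matrix with ones on the antidiagonal and zeros elsewhere, and put $\theta(a)=Q\,{}^ta^{-1}Q$.

\begin{lemma}\label{gl}
Let $\tau$ be an irreducible tempered representation of $\GL_m(k)$.

{\rm (i)} If $\tau\chi\simeq\tau$, then $\tau$ has a nonzero symmetric form with $b(\tau(a)x,\tau(\theta a)y)=\chi(\det a)b(x,y)$.

{\rm (ii)} If $\tau\chi\simeq\tau^\vee$, then $\tilde\tau$ is self-dual and $c(\tilde\tau)=\kappa^{\lfloor m/2\rfloor}$.
\end{lemma}

\begin{proof}
Let $\ell$ be a nonzero Whittaker functional on $\tau$. It is unique up to a scalar.

In (i) the form exists because $\tau\circ\theta\simeq\tau^\vee$. Let $J$ be the corresponding operator. As $\theta$ preserves the upper unipotent subgroup and inverts its standard generic character, $x\mapsto\overline{\ell(J^{-1}x)}$ is a Whittaker functional for the same character as $\ell$. Lemma \ref{anti}, with $J'$ complex conjugation on $\C$, gives $J^2=1$.

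In (ii) we have an operator with $J\tau(a)=\chi(\det a)\tau(a)J$. It commutes with $\tilde\tau$, because $\chi_\psi^2=\chi\circ\det$. The element $t=\diag(1,-1,1,\dots)$ inverts the generic character, so the same argument shows that $\tau(t)J$ has square $1$. This square is $\chi(\det t)J^2$, and $\det t=(-1)^{\lfloor m/2\rfloor}$.
\end{proof}

Let $\tilde w\in G_m$ lie above $w=\left(\begin{smallmatrix}0&Q\\-Q&0\end{smallmatrix}\right)$. Then $w$ acts on $\GL_m(k)$ by $\theta$, and $w^2=-1$.

\begin{lemma}\label{w}
We have $\chi_\psi(\tilde w\tilde a\tilde w^{-1})=\chi_\psi(\tilde a)$. If $\chi^m=1$, then $\chi_\psi(\tilde w^2)=1$.
\end{lemma}

\begin{proof}
The matrix $w$ is the Weyl element of the copy of $\SL_2$ which centralizes $\OO(Q)$. Hence $\omega_\psi(\tilde w)=\pm\gamma\mathcal F$, where $\mathcal F$ is the unitary Fourier transform for $Q$, and $\gamma$ is the Weil index of a scalar multiple of $Q$. Conjugating \eqref{weil} by $\mathcal F$ gives the first assertion. Since $\mathcal F^2f(x)=f(-x)$, we also get $\chi_\psi(\tilde w^2)=\gamma^2$. If $\chi^m=1$, then $m$ is even or $-1$ is a square. In either case $Q\oplus Q$ is hyperbolic, and $\gamma^2=1$.
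\end{proof}

Part (i) of the next proposition is a metaplectic counterpart of the reduction in \cite{RS}.

\begin{prop}\label{ind}
Let $\pi_0$ be an irreducible, genuine, tempered and self-dual representation of $G_{n_0}$. Let $\tau$ and the $\tau_j$ be irreducible tempered representations of general linear groups.

{\rm (i)} Let $\pi$ be the Langlands quotient of $\tilde\tau_1|\cdot|^{s_1}\times\dots\times\tilde\tau_r|\cdot|^{s_r}\rtimes\pi_0$, where $\tau_j\chi\simeq\tau_j$ for all $j$. Then $c(\pi)=c(\pi_0)\prod_j\det\tau_j(-1)$.

{\rm (ii)} Let $\pi$ be a self-dual irreducible summand of $\tilde\tau\rtimes\pi_0$, with $\tau$ on $\GL_m(k)$. Then
$$c(\pi)=\begin{cases}\det\tau(-1)\,c(\pi_0)&\text{if }\tau\chi\simeq\tau,\\ \kappa^{\lfloor m/2\rfloor}c(\pi_0)&\text{if }\tau\chi\simeq\tau^\vee.\end{cases}$$
\end{prop}

\begin{proof}
(i) Let $P=MN$ be the parabolic subgroup of $G=\Sp_{2n}(k)$ in question, and $\xi$ the inducing representation. Let $\tilde w$ be the product of the elements of Lemma \ref{w} for the general linear factors $\GL_{m_j}(k)$ of $M$. It normalizes the preimage $\tilde M$ of $M$, centralizes $G_{n_0}$, and carries $P$ to its opposite. Note that $\tau_j\chi\simeq\tau_j$ forces $\chi^{m_j}=1$.

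Let $b$ be the tensor product of the forms of Lemma \ref{gl}(i) and an invariant form on $\pi_0$. By Lemma \ref{w},
$$b(\xi(h)x,\xi(\tilde wh\tilde w^{-1})y)=b(x,y)\quad(h\in\tilde M),\qquad \xi(\tilde w^2)=\prod_j\det\tau_j(-1),$$
and $b$ has sign $c(\pi_0)$. For $f,f'$ in the induced representation, put
$$B(f,f')=\int_{M\backslash G}b\big(f(g),f'(\tilde wg)\big)\,dg=\int_{P\backslash G}b\Big(f(g),\int_Nf'(\tilde wug)\,du\Big)\,dg.$$
The inner integral is the standard intertwining operator. It converges absolutely, and its kernel is the maximal proper submodule \cite{BJ}. The form $B$ is invariant. The substitution $g\mapsto\tilde wg$ preserves the invariant measure on $M\backslash G$, and gives
\begin{equation}\label{sym}
B(f',f)=c(\pi_0)\,\xi(\tilde w^2)\,B(f,f').
\end{equation}
So $B$ descends to a nonzero form on $\pi$ with the asserted sign.

(ii) It is enough to find a nondegenerate invariant form of the right sign on $\tilde\tau\rtimes\pi_0$. Indeed, this representation is semisimple and multiplicity free, so the self-dual summand $\pi$ is orthogonal to all the others.

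If $\tau\chi\simeq\tau^\vee$, take $\int_{P\backslash G}b(f(g),f'(g))\,dg$ for an invariant form $b$ on $\tilde\tau\otimes\pi_0$, and use Lemma \ref{gl}(ii).

If $\tau\chi\simeq\tau$, let $B_s$ be the form constructed in (i) on $\tilde\tau|\cdot|^s\rtimes\pi_0$, and $\mathcal M(s)$ the intertwining operator in it. Both continue meromorphically in $s$, and \eqref{sym} persists. For imaginary $s$, the operator $\mathcal M(s)^*\mathcal M(s)$ is a scalar, given by a nonzero meromorphic function of $s$ \cite[\S2]{Li1}. Hence the leading Laurent coefficient of $\mathcal M(s)$ at $s=0$ is a nonzero multiple of an isometry. The leading coefficient of $B_s$ is therefore nondegenerate, and it is the form we want.
\end{proof}

\section{\bf Sign when $-1$ is a square}

\begin{lemma}\label{orth}
Let $V$ be a nondegenerate quadratic space over $k$. Every irreducible unitary representation $\sigma$ of $\OO(V)$ is self-dual of sign $+1$.
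\end{lemma}

\begin{proof}
Self-duality is proved in \cite[Chapter 4]{MVW}. We induct on $\dim V$, the case $\dim V\le1$ being clear. Let $V'$ be a nondegenerate hyperplane, and $H=\OO(V')$.

Write the Hilbert completion of $\sigma$ as a direct integral of irreducible unitary representations $\sigma'_x$ of $H$. The smooth representation $\sigma$ has a countable basis, and choosing measurable representatives of the basis vectors defines linear maps $T_x:\sigma\to\sigma'_x$. Each basis vector is fixed by a compact open subgroup of $H$, which has countable index. So $T_x$ is $H$-equivariant for almost all $x$. It is also nonzero on a set of positive measure.

We thus have an irreducible unitary $\sigma'$ with $\Hom_H(\sigma,\sigma')\neq0$. This space is a line by \cite{AGRS}, and Lemma \ref{anti} gives $c(\sigma)=c(\sigma')=1$.
\end{proof}

\begin{proof}[Proof of Theorem A{\rm(a)}]
Suppose first that $\pi$ is in the discrete series, and take $V$ and $\sigma$ as in Theorem \ref{llc}(iii). Let $\tilde t\in G_n$ lie above the scalar matrix $i$ in the Siegel Levi subgroup, and let $\delta$ be conjugation by $\tilde t$. It is an involution, and it inverts the elements of the two opposite Siegel unipotent radicals.

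Complex conjugation $J_0$ on $\mathcal S(V^n)$ commutes with $\OO(V)$ and carries the action of $g\in G_n$ to that of $\delta(g)$. This is clear from the formulas for the two unipotent radicals, and these generate $G_n$. Choose antiunitary operators $J_\pi,J_\sigma$ such that $J_\pi\pi(g)=\pi(\delta g)J_\pi$ and $J_\sigma$ commutes with $\sigma$. Lemma \ref{anti} applies to $J_0$ and $J_\pi\otimes J_\sigma$, and with Lemma \ref{orth} it gives $J_\pi^2=1$.

Now $\pi(\tilde t)^{-1}J_\pi$ commutes with $G_n$, and its square is $\pi(\tilde t^2)^{-1}$. The element $\tilde t^2$ lies above $-1$, and $\chi_\psi(\tilde t^2)=\chi_\psi(\tilde t)^2=1$. Hence $c(\pi)=z_\psi(\pi)=\eta([\phi])\eps(\phi)$.

Adding $\tau\oplus\tau^\vee$ to a parameter multiplies $\eta([\phi])\eps(\phi)$ by $\det\tau(-1)$. So the general case follows from Theorem \ref{llc}(i),(ii) and Proposition \ref{ind}.
\end{proof}

\noindent{\bf Remark.} We will also need this formula over $\C$, for unitary $\pi$. There the cover splits, $S_\phi$ is trivial, and $\phi=\bigoplus(\mu_j\oplus\mu_j^{-1})$. The representation $\pi$ is the Langlands subquotient of the principal series defined by the $\mu_j$. It is self-dual, and its lowest type for the compact group $\Sp(n)$ has multiplicity one. Every irreducible representation of $\Sp(n)$ is self-dual, with sign given by the action of $-1$. So $c(\pi)=\prod\mu_j(-1)=\eps(\phi)$.

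\section{\bf The sign attached to a parameter}

In this section $-1$ is not a square in $k$. We write $\iota$ for the nontrivial automorphism of $E/k$, and $\tau_E$ for the restriction of $\tau$ to $W'_E$.

We recall some facts from \cite[\S\S3--4]{GGP}. A symplectic, resp.\ conjugate-symplectic, representation is a sum of irreducible ones of the same type and of {\it pairs} $\rho\oplus\rho^\vee$, resp.\ $\rho\oplus\rho^{\iota\vee}$, with $\rho$ irreducible. If $\rho$ is self-dual or conjugate self-dual of sign $s$, then $\Ind\rho$ is self-dual of sign $s$. If $\rho$ is conjugate-symplectic, then $\det\rho$ restricts to $\chi^{\dim\rho}$ on $k^\times$. We also have the standard formulas
\begin{equation}\label{lambda}
\det\Ind\rho=\chi^{\dim\rho}\cdot\det\rho|_{k^\times},\qquad \eps(\Ind\beta)=\kappa^{\dim\beta/2}\eps(\beta)\quad(\beta\text{ symplectic}).
\end{equation}
The second holds because the Langlands constant of $E/k$ has square $\kappa$. Finally, if $b$ is a form on a representation $\tau$ of $W'_k$, then by considering $b(x,\tau(g)^{-1}y)$ with $g\in W_k\smallsetminus W_E$ one finds:

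\smallskip
\noindent$(*)$ {\it If $b$ is invariant of sign $s$, then $\tau_E$ is self-dual and conjugate self-dual, both of sign $s$. If $b$ is $\chi$-equivariant of sign $s$, then $\tau_E$ is self-dual of sign $s$ and conjugate self-dual of sign $-s$.}

\begin{prop}\label{e}
Let $\pi=\pi(\phi,\eta)$ be self-dual. Then $\phi$ has a splitting $(\alpha,\beta)$, and
$$e(\pi):=\kappa^{\lfloor n/2\rfloor}\,\eta([\Ind\beta])\,\eps(\beta)\,\det\alpha(i)$$
is $\pm1$ and does not depend on the splitting. If $\kappa=-1$, every irreducible conjugate-symplectic constituent of $\phi_E$ has even dimension.
\end{prop}

\begin{proof}
We begin with the last assertion. Let $\rho$ be such a constituent. If $\Ind\rho$ is irreducible, then \eqref{sd} for $\tau=\Ind\rho$ reads $\kappa^{\dim\rho}=1$. Otherwise $\rho=\tau_E$, with $\tau^\vee\simeq\tau$ or $\tau\chi$. In the first case $\tau$ is symplectic by $(*)$. In the second, $(\det\tau)^2=\chi^{\dim\tau}$, which we evaluate at $-1$. So in all cases, and for either value of $\kappa$,
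\begin{equation}\label{even}
\det\rho(-1)=\kappa^{\dim\rho}=1.
\end{equation}

Since $\phi\chi\simeq\phi$, we can write $\phi=\Ind R$. Sort the irreducible constituents of $R$ into classes $O=\{\rho,\rho^\iota,\rho^\vee,\rho^{\iota\vee}\}$. Let $N$ be the number of constituents in $O$, and $\phi_O$ the corresponding summand of $\phi$. Neither depends on $R$, as $\phi_E=R\oplus R^\iota$. Call $O$ {\it special} if $\rho$ is symplectic or conjugate-symplectic. We treat each class separately. Observe that a pair in $\alpha$ or in $\beta$ contributes $\det\rho(-1)$ to $e(\pi)$. For $\alpha$ this is because $i^\iota=-i$.

Suppose that $O$ is not special. We claim that $N$ is even and that $\phi_O$ is the sum of $N/2$ copies of $\Ind(\rho\oplus\rho^\vee)$. If $\Ind\rho$ is not self-dual, this follows from $\phi\simeq\phi^\vee$. If $\Ind\rho$ is self-dual and irreducible, it is orthogonal. If it is self-dual and reducible, it is $\tau\oplus\tau\chi$, with $\tau$ orthogonal by $(*)$. In the last two cases $N$ is the multiplicity of an irreducible orthogonal representation in $\phi$, and so is even. This proves the claim. Thus $\phi_O$ has a splitting. Any splitting of it consists of pairs, and contributes $\det\rho(-1)^{N/2}$.

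Suppose that $O$ is special. Then $O=\{\rho,\rho^\iota\}$, and $\phi_O$ is the sum of $N$ copies of $\Ind\rho$, so it has a splitting. Put
$$v(O)=\begin{cases}\det\rho(i)&\text{if $\rho$ is conjugate-symplectic},\\ \eta([\Ind\rho])\,\eps(\rho)&\text{if $\rho$ is symplectic}.\end{cases}$$
By \eqref{even} this is $\pm1$, and it does not change if $\rho$ is replaced by $\rho^\iota$. If $\rho$ is of both types, then $\rho=\tau_E$ with $\tau$ symplectic, by $(*)$. The first expression is then $1$, and so is the second, by \eqref{sd} and \eqref{lambda}. So $v(O)$ is well defined. A pair contributes $\det\rho(-1)=1=v(O)^2$. Hence every splitting of $\phi_O$ contributes $v(O)^N$.
\end{proof}

For self-dual $\pi$ we put
$$r(\pi)=c(\pi)\,e(\pi).$$
Theorem A(b) says that $r(\pi)=1$. This is trivially so for $n=0$.

\begin{prop}\label{red}
Let $\pi=\pi(\phi,\eta)$ be self-dual. Let $\phi_d$ be the sum of the distinct irreducible symplectic representations which have odd multiplicity in $\phi$, and let $\eta_d$ be the restriction of $\eta$ to $S_{\phi_d}$. Then $\pi_d=\pi(\phi_d,\eta_d)$ is self-dual and $r(\pi)=r(\pi_d)$. In particular, $r(\pi)=1$ if $S_\phi$ is trivial.
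\end{prop}

\begin{proof}
Suppose that $\phi=\phi_0\oplus\tau\oplus\tau^\vee$, with $m=\dim\tau$, and that either

(1) $\tau\chi\simeq\tau$, or

(2) $\tau$ is irreducible and $\tau\chi\simeq\tau^\vee\not\simeq\tau$.

\noindent Then $\phi_0$ and the restriction of $\eta$ satisfy \eqref{sd}, and define a self-dual $\pi_0$. We compare $e(\pi)$ with $e(\pi_0)$.

In case (1), $\tau=\Ind\rho$, and we extend a splitting of $\phi_0$ by adding $\rho\oplus\rho^\vee$ to $\beta$. By \eqref{lambda},
$$e(\pi)/e(\pi_0)=\kappa^{m/2}\det\rho(-1)=\det\tau(-1).$$

In case (2), $\rho=\tau_E$ is irreducible, $\Ind\rho=\tau\oplus\tau^\vee$, and $\kappa^m=1$. If the $\chi$-equivariant form on $\tau$ is symmetric, we add $\rho$ to $\alpha$. It contributes $\det\tau(N_{E/k}i)=1$. If the form is alternating, we add $\rho$ to $\beta$. Then $\det\tau=\chi^{m/2}$, and $\rho$ contributes $\eps(\rho)=\kappa^{m/2}\det\tau(-1)=1$. Either way,
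$$e(\pi)/e(\pi_0)=\kappa^{\lfloor m/2\rfloor}.$$

These are the same factors as in Proposition \ref{ind}. Take first for $\tau$ the sum of the constituents of $\phi$ with positive exponent. It satisfies (1), and Proposition \ref{ind}(i) reduces us to bounded $\phi$. If $\phi$ is bounded and $\phi\ne\phi_d$, there is an irreducible $\tau'$ with $\tau'\oplus\tau'^\vee\subset\phi$. Take $\tau=\tau'$ if $\tau'\chi$ is isomorphic to $\tau'$ or $\tau'^\vee$, and $\tau=\tau'\oplus\tau'\chi$ otherwise. Then $\tau\oplus\tau^\vee\subset\phi$, and (1) or (2) holds. So $r(\pi)=r(\pi_0)$ by Proposition \ref{ind}(ii), and we conclude by induction.
\end{proof}

\section{\bf A product formula over the non-split places}

Let $F$ be a totally imaginary number field not containing $i$, and put $K=F(i)$. The words {\it split} and {\it non-split} refer to $K/F$, and all the non-split places are finite. We keep the notation $\iota$ and $\chi$ for the automorphism and the character of $K/F$, and write $\Ind$ also for automorphic induction \cite{AC}.

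A unitary cuspidal representation $R$ of $\GL_m(\A_K)$ is called {\it symplectic} if $L(s,R,\wedge^2)$ has a pole at $s=1$. It is called {\it conjugate-symplectic} if the twisted Asai $L$-function $L(s,R,\mathrm{As}\otimes\chi)$ has one. (Partial $L$-functions will do.) Its local parameters are then of the same type \cite[Theorems 1.4.2, 1.5.3]{Ar}, \cite[Theorems 2.4.10, 2.5.4]{Mok}. For conjugate-symplectic $R$, and places $w,w'$ above a split place, this means $R_{w'}\simeq R_w^\vee$.

Let $A_1,\dots,A_a$ be conjugate-symplectic and $B_1,\dots,B_b$ symplectic. Assume that these representations and their $\iota$-conjugates are all distinct. Then the $\Ind A_j$ and $\Ind B_j$ are cuspidal and distinct. Their exterior square $L$-functions have poles at $s=1$, because
$$L(s,\Ind R,\wedge^2)=L(s,R,\wedge^2)\,L(s,R,\mathrm{As}\otimes\chi)$$
and neither factor vanishes there \cite[Theorem 5.1]{Sh}. So Theorem \ref{mult} applies to their sum $\Phi$.

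\begin{thm}\label{prod}
Let $(\eta_v)$ satisfy \eqref{amf} for this $\Phi$, and suppose that $\pi_v=\pi(\Phi_v,\eta_v)$ is self-dual at every non-split place. Then
$$\prod_{v\ \text{\rm non-split}}r(\pi_v)=1.$$
\end{thm}

\begin{proof}
The representation $\Pi=\bigotimes\pi_v$ is self-dual, and has multiplicity one in the discrete spectrum. So, as in \cite[Theorem 2.1]{PR}, complex conjugation of functions preserves its space. Choose antiunitary operators $J_v$ commuting with the $\pi_v$, and fixing the spherical vector for almost all $v$. By Schur's lemma, $\bigotimes J_v$ is complex conjugation up to a scalar of absolute value one. Taking squares, we get $\prod_vc(\pi_v)=1$.

Write $A_w$ and $B_w$ for the sums of the local parameters of the $A_j$ and of the $B_j$ at a place $w$ of $K$. For each place $v$ of $F$, put
$$e_v=(-1,-1)_v^{\lfloor n/2\rfloor}\;\prod_j\eta_v([(\Ind B_j)_v])\;\prod_{w\mid v}\eps(B_w)\det A_w(i).$$
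If $v$ is non-split, then $(A_w,B_w)$ is a splitting of $\Phi_v$, and $e_v=e(\pi_v)$.

If $v$ splits into $w$ and $w'$, then $\Phi_v=A_w\oplus A_w^\vee\oplus B_w\oplus B_{w'}$. The images of $i$ in $K_w=F_v$ and $K_{w'}=F_v$ are opposite, so
$$\det A_w(i)\det A_{w'}(i)=\det A_w(-1)=\eps(A_w\oplus A_w^\vee).$$
Hence $e_v=\eta_v([\Phi_v])\eps(\Phi_v)$, which is $c(\pi_v)$ by section 3.

It remains to see that $\prod_ve_v=1$. The Hilbert symbols have product $1$. So do the $\det A_w(i)$, since the central characters of the $A_j$ are trivial on $K^\times$. By \eqref{amf}, what is left is $\prod_j\eps(\frac12,\Ind B_j)\,\eps(\frac12,B_j)$. This is $1$, because global root numbers are invariant under induction.
\end{proof}

\section{\bf Globalizing the parameters}

We keep $F$ and $K$ as in section 5. We need cusp forms with prescribed components at some non-split places and no ramification at the others, while ramification at split places is harmless. The method is that of Sakellaridis--Venkatesh \cite[Theorem 16.3.2]{SV} and Ichino--Lapid--Mao \cite[Appendix A]{ILM}. We give the proof in the form we need.

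Fix a finite set $S_0$ of non-split places which contains the ramified ones. Let $U$ be the product of the unit groups of $K$ at the non-split places outside $S_0$. If an idele of $F$ is of the form $xu$ with $x\in K^\times$ and $u\in U$, then its archimedean components show that $x\in F$, and so $\chi(xu)=1$. Hence $\chi$ extends to a unitary Hecke character $\mu$ of $K$ which is trivial on $U$. Let $\Sigma$ be the finite set of split places above which $\mu$ ramifies.

Fix $m\geq1$ and one of the two types, symplectic or conjugate-symplectic. Write $\rho^*$ for $\rho^\vee$ or $\rho^{\iota\vee}$ accordingly. A local parameter of dimension $m$ at a non-split place will be called
\begin{itemize}
\item {\it discrete}, if it is a sum of distinct irreducible representations of the given type;
\item {\it regular}, if it is $\bigoplus_{l=1}^{m/2}(\nu_l\oplus\nu_l^*)$, for characters $\nu_l$ such that the $2m$ characters $\nu_l^{\pm1},(\nu_l^\iota)^{\pm1}$ have distinct restrictions to the units.
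\end{itemize}
Regular parameters exist for all even $m$. If $\rho$ is regular, then $\Ind\rho$ has no self-dual irreducible summand.

\begin{thm}\label{glob}
Let $S\supset S_0$ be a nonempty finite set of non-split places, with a discrete or regular parameter $\rho_v$ given for each $v\in S$. Let $x,y$ be distinct finite split places outside $\Sigma$. Then there is a cuspidal representation $R$ of $\GL_m(\A_K)$, of the given type, such that

{\rm (i)} $R_v\simeq\rho_v$ if $\rho_v$ is discrete, and $R_v$ is regular if $\rho_v$ is regular;

{\rm (ii)} $R$ is unramified above all finite places outside $S\cup\Sigma\cup\{x,y\}$;

{\rm (iii)} $R_w$ is irreducible and ramified for some $w\mid x$, and $R\not\simeq R^\iota$.
\end{thm}

\begin{proof}
In the symplectic case, let $H$ be the split group $\SO_{m+1}$ over $L=K$. We then regard $S$ as a set of places of $K$, and replace each of $x,y$ by one place above it. In the conjugate-symplectic case, let $H$ be the quasi-split unitary group in $m$ variables over $L=F$. If $m$ is odd, we twist its parameters by $\mu$, so that they are always conjugate-symplectic.

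By \cite[Theorem 1.5.2]{Ar} and \cite[Theorem 2.5.2]{Mok}, a cuspidal representation $\sigma$ of $H(\A_L)$ has a global Arthur parameter, and each $\sigma_v$ lies in the corresponding local packet. For a parameter $\rho$ at a finite place, let $\lambda(\rho)$ be its restriction to the Weil group, mapped to each $\SL_2(\C)$ by $g\mapsto\diag(|g|^{1/2},|g|^{-1/2})$. By results of M\oe glin \cite{M1,M2,M3}, if a member of the packet of $\rho$ has cuspidal support $(\tau_1,\dots,\tau_r;\sigma_0)$, and $\sigma_0$ has parameter $\rho_0$, then
\begin{equation}\label{inf}
\lambda(\rho)=\lambda(\rho_0)\oplus\bigoplus_j(\tau_j\oplus\tau_j^*),
\end{equation}
the $\tau_j$ being twisted by $\mu$ whenever the parameters are.

\smallskip
{\it Local data.} Put $T=S\cup\{x\}$. We choose a Bernstein component $\Omega_v$ of $H(L_v)$ for each $v\in T$. If $\rho_v$ is discrete, it is that of a discrete series representation $\sigma_v^0$ with parameter $\rho_v$. If $\rho_v$ is regular, it is that of the principal series defined by the $\nu_l$.

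At $x$ we take a supercuspidal component. In the unitary case $H(L_x)=\GL_m(F_x)$, and we choose one whose central character has order greater than $2$ on the units. In the orthogonal case we choose one whose parameter is an irreducible symplectic representation of the Weil group. Such a parameter can be induced from a character of the unramified extension of degree $m$, and its packet is supercuspidal by \eqref{inf}.

Let $\Omega=\prod_{v\in T}\Omega_v$, let $\mathfrak Z$ be its ring of regular functions, and let $\Omega_u$ be the closure in $\Omega$ of the set of cuspidal supports of irreducible unitary representations. On the vectors fixed by a small open subgroup, each $z\in\mathfrak Z$ acts as an element of the Hecke algebra. So $z$ is bounded on $\Omega_u$, and $\Omega_u$ is compact. The image of $\mathfrak Z$ in $C(\Omega_u)$ is stable under complex conjugation and separates points, so it is dense.

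\smallskip
{\it Poincar\'e series.} For $v\in T$, take a nonzero $f_v$ in the $\Omega_v$-part of $C_c^\infty(H(L_v))$. If $\rho_v$ is discrete, we require it to have nonzero projection to the $\sigma^0_v$-isotypic part of $L^2(H(L_v))$. At infinity take any nonzero test function. At the finite places outside $T\cup\{y\}$, take the characteristic function of a hyperspecial subgroup. At $y$, take that of a compact open subgroup $U_j$, where the $U_j$ shrink to $\{1\}$. Call the product $f^j$, and put $f_T=\bigotimes_{v\in T}f_v$.

The series $Pf^j(g)=\sum_{\gamma\in H(L)}f^j(\gamma g)$ is square integrable, and it is cuspidal because of the choice at $x$. For $z\in\mathfrak Z$,
$$\langle zPf^j,Pf^j\rangle=\sum_{\gamma\in H(L)}\int_{H(\A_L)}(zf^j)(\gamma g)\,\overline{f^j(g)}\,dg.$$
The $\gamma$ which contribute lie in a finite set independent of $j$, and also in $U_j$. So for large $j$ only $\gamma=1$ remains, and
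$$\langle zPf^j,Pf^j\rangle/\|Pf^j\|^2=\langle zf_T,f_T\rangle/\|f_T\|^2 .$$
Thus the normalized spectral measures of the $Pf^j$ on $\Omega_u$ converge weakly to that of $f_T$. The latter gives positive mass to the set of points whose coordinate at each discrete place $v$ is the cuspidal support of $\sigma_v^0$.

We obtain a sequence of cuspidal representations $\sigma^j$ of $H(\A_L)$ which are spherical at the finite places outside $T\cup\{y\}$ and lie in $\Omega$ at $T$. At each discrete place, their cuspidal supports converge to that of $\sigma_v^0$.

\smallskip
{\it Transfer.} By \eqref{inf} at $x$, the global parameter of $\sigma^j$ is a single cuspidal representation $R^j$, of the given type. It satisfies (iii), since its two components above $x$ are not isomorphic.

Its local packets are obtained by induction from tempered packets of Levi subgroups. A spherical tempered representation lies in a unitary unramified principal series, and so has an unramified parameter. This gives (ii).

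If $\rho_v$ is regular, then by \eqref{inf} the restrictions of $R_v^j$ and $\rho_v$ to inertia agree. They are sums of distinct characters, each of which extends to the Weil group. So $R^j_v$ is regular.

Finally, let $\rho_v$ be discrete. By \eqref{inf}, the $R_v^j$ have a fixed restriction to inertia, and $\lambda(R^j_v)\to\lambda(\rho_v)$. The exponents of $R^j_v$ are at most $\frac12-\frac1{m^2+1}$ in absolute value \cite[Theorem 1.2]{MS}. After passing to a subsequence, we may therefore write $R^j_v=\bigoplus_l\delta_l|\cdot|^{s_{l,j}}$, where $s_{l,j}\to0$ and the $\delta_l$ are irreducible with exponents in $(-\frac12,\frac12)$. Then $\lambda(\bigoplus\delta_l)=\lambda(\rho_v)$ has all its exponents in $\frac12\Z$, so the $\delta_l$ are bounded. A bounded parameter is determined by $\lambda$, and hence $\bigoplus\delta_l\simeq\rho_v$.

The $\delta_l$ are thus distinct and fixed by $*$. Since $*$ permutes the summands of $R_v^j$, it fixes each of them once $j$ is large. So $\delta_l|\cdot|^{2s_{l,j}}\simeq\delta_l$, which for small $s_{l,j}$ forces $s_{l,j}=0$. We may take $R=R^j$ with $j$ large.
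\end{proof}

\section{\bf Proof of Theorem A when $-1$ is not a square}

Let $k$ be a $p$-adic field in which $-1$ is not a square. We choose a totally imaginary field $F$, with a place $v_0$ such that $F_{v_0}=k$, subject to the following condition. The dyadic places other than $v_0$ all split in $F(i)$, except that if $\kappa=-1$ there is one further place $v_1$, with $F_{v_1}=\Q_2$.

Such a field exists by weak approximation and Krasner's lemma, applied to \'etale algebras of a common large even degree. At infinity take a power of $\C$. If $p=2$, take at $2$ the product of $k$, a power of $\Q_2(i)$, and, if $[k:\Q_2]$ is odd, one copy of $\Q_2$. If $p$ is odd, take a power of $\Q_2(i)$ at $2$, and at $p$ the product of $k$ and a power of $\Q_p$. At one more prime take a field.

We put $S_0=\{v_0\}$ if $\kappa=1$, and $S_0=\{v_0,v_1\}$ if $\kappa=-1$.

Call $\pi(\phi,\eta)$ {\it elementary} if $p$ is odd and $\phi=\bigoplus_l\Ind\xi_l$, where the $\xi_l$ are conjugate-symplectic characters and the $\Ind\xi_l$ are irreducible and distinct. Elementary representations are in the discrete series, and are self-dual by \eqref{sd}. For odd $p$ they exist for every $n$, because there are infinitely many conjugate-symplectic characters, and only the quadratic ones among them are fixed by $\iota$.

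\begin{prop}\label{rankone}
If $\pi$ is an elementary representation of $\Mp_2(k)$, then $r(\pi)=1$.
\end{prop}

\begin{proof}
Let $\phi=\Ind\xi$ be its parameter, so that $e(\pi)=\xi(i)$. By Theorem \ref{glob}, $\xi$ is the component at $v_0$ of a conjugate-symplectic Hecke character $A\neq A^\iota$ which is unramified at the other non-split places. Put $\Phi=\Ind A$.

For $v\ne v_0$, the parameter $\Phi_v$ is a sum of two characters, so $S_{\Phi_v}$ is trivial. Moreover $\eps(\Phi_v)=\prod_{w\mid v}A_w(i)$. We saw this in section 5 for split $v$, and at the other places both sides are $1$. Since $A(i)=1$, it follows that $\eps(\frac12,\Phi)=\eps(\phi)\xi(i)$. Condition \eqref{amf} therefore reads
$$z_\psi(\pi)=\xi(i).$$
If it holds, Theorem \ref{prod} and Proposition \ref{red} give $r(\pi)=1$.

If it fails, take $g\in\GL_2(k)$ whose determinant $a$ has $\chi(a)=-1$. Then $\pi^g$ is elementary, with parameter $\Ind\xi'$ for $\xi'=\xi\cdot(\chi_a\circ N_{E/k})$, and $\xi'(i)=\xi(i)$. By Theorem \ref{llc}(iv),(v), we have $z_\psi(\pi^g)=\chi_a(-1)z_\psi(\pi)=-z_\psi(\pi)$. So the first case applies to $\pi^g$. As $c(\pi^g)=c(\pi)$ and $e(\pi^g)=e(\pi)$, we get $r(\pi)=1$.
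\end{proof}

Now let $\pi=\pi(\phi,\eta)$ be any self-dual discrete series representation, and $(\alpha,\beta)$ a splitting of $\phi$. Since $\phi$ contains no summand of the form $\tau\oplus\tau^\vee$, the splitting contains no pairs. So $\alpha=\bigoplus_{j=1}^a\alpha_j$ and $\beta=\bigoplus_{j=1}^b\beta_j$, with the $\alpha_j$ irreducible conjugate-symplectic and the $\beta_j$ irreducible symplectic.

\begin{prop}\label{move}
There are elementary representations $\pi_1,\dots,\pi_a$, over suitable local fields, such that $\pi_j$ is a representation of the metaplectic group of rank $\dim\alpha_j$ and
$$r(\pi)=\prod_{j=1}^ar(\pi_j).$$
\end{prop}

\begin{proof}
Choose distinct non-split places $u_1,\dots,u_a$ of $F$ outside $S_0$. They have odd residue characteristic. We apply Theorem \ref{glob} once for each $\alpha_j$ and each $\beta_j$, with new places $x,y$ every time.

For $\beta_j$ we take $S=S_0$, and obtain a symplectic $B_j$ with component $\beta_j$ at $v_0$. Let $x_j$ be the place $x$ used for it. For $\alpha_j$ we take $S=S_0\cup\{u_j\}$, and obtain a conjugate-symplectic $A_j$ with component $\alpha_j$ at $v_0$. At $u_j$ we prescribe a sum of conjugate-symplectic characters whose inductions are irreducible and distinct. If $\kappa=-1$, all the $\alpha_j$ and $\beta_j$ have even dimension by Proposition \ref{e}, and we require all the components at $v_1$ to be regular.

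Each of these representations differs from its $\iota$-conjugate, and is ramified above a place above which the others are unramified. So they define a parameter $\Phi$ as in section 5, with $\Phi_{v_0}=\phi$.

Put $\eta_{v_0}=\eta$, and let $\eta_v$ be trivial away from $v_0$, the $u_j$ and the $x_j$. At $u_j$, the class $[(\Ind A_j)_{u_j}]$ is nonzero, while the other summands of $\Phi$ are unramified and so have class zero. The same holds for $\Ind B_j$ at $x_j$, since its component there is the sum of an irreducible symplectic representation and an unramified one. We can therefore choose the $\eta_{u_j}$ and the $\eta_{x_j}$ so that \eqref{amf} holds for every summand of $\Phi$.

At a non-split place other than $v_0$ and the $u_j$, the parameter $\Phi_v$ is induced from a sum of unramified or regular parameters. So $S_{\Phi_v}$ is trivial, $\pi_v$ is self-dual, and $r(\pi_v)=1$ by Proposition \ref{red}. At $u_j$, the representation $\pi_{u_j}$ is self-dual by \eqref{sd}, and Proposition \ref{red} gives $r(\pi_{u_j})=r(\pi_j)$ for an elementary $\pi_j$ with parameter $(\Ind A_j)_{u_j}$. The assertion now follows from Theorem \ref{prod}.
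\end{proof}

\begin{proof}[Proof of Theorem A{\rm(b)}]
Propositions \ref{rankone} and \ref{move} hold over every $p$-adic field in which $-1$ is not a square. An elementary representation has a splitting in which all the $\alpha_j$ are characters. So the two propositions together give $r=1$ for elementary representations of any rank. A second application of Proposition \ref{move} gives $r=1$ for all the self-dual discrete series representations. Proposition \ref{red} extends this to every self-dual irreducible genuine representation.
\end{proof}

\begin{proof}[Proof of Corollary B]
Self-duality follows from \eqref{sd}, and the central characters differ by Theorem \ref{llc}(iv). As $\phi$ is irreducible and symplectic, $\rho$ is symplectic or conjugate-symplectic. It is not both, since $\rho\not\simeq\rho^\iota$. Apply Theorem A(b) to the splitting $(0,\rho)$ or $(\rho,0)$, using \eqref{lambda} in the first case.
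\end{proof}

\begin{thebibliography}{AGRS}

\bibitem[AGRS]{AGRS} A.~Aizenbud, D.~Gourevitch, S.~Rallis and G.~Schiffmann. Multiplicity one theorems. {\em Ann. of Math.} {\bf 172} (2010).

\bibitem[Ar]{Ar} J.~Arthur. {\em The endoscopic classification of representations: orthogonal and symplectic groups}. AMS Colloquium Publications 61, 2013.

\bibitem[AC]{AC} J.~Arthur and L.~Clozel. {\em Simple algebras, base change, and the advanced theory of the trace formula}. Ann. of Math. Studies 120, 1989.

\bibitem[BJ]{BJ} D.~Ban and C.~Jantzen. The Langlands quotient theorem for finite central extensions of $p$-adic groups, I and II. {\em Glas. Mat.} {\bf 48} (2013) and {\bf 51} (2016).

\bibitem[GGP]{GGP} W.~T.~Gan, B.~H.~Gross and D.~Prasad. Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups. {\em Ast\'erisque} {\bf 346} (2012).

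\bibitem[GI]{GI} W.~T.~Gan and A.~Ichino. The Shimura--Waldspurger correspondence for $\Mp_{2n}$. {\em Ann. of Math.} {\bf 188} (2018), 965--1016.

\bibitem[GS]{GS} W.~T.~Gan and G.~Savin. Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence. {\em Compos. Math.} {\bf 148} (2012).

\bibitem[GT]{GT} W.~T.~Gan and S.~Takeda. A proof of the Howe duality conjecture. {\em J. Amer. Math. Soc.} {\bf 29} (2016).

\bibitem[Go]{Go} R.~Gow. Real representations of the finite orthogonal and symplectic groups of odd characteristic. {\em J. Algebra} {\bf 96} (1985).

\bibitem[Ha]{Ha} M.~Hanzer. $R$ groups for metaplectic groups. {\em Israel J. Math.} {\bf 231} (2019).

\bibitem[ILM]{ILM} A.~Ichino, E.~Lapid and Z.~Mao. On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups. {\em Duke Math. J.} {\bf 166} (2017).

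\bibitem[Is]{Is} H.~Ishimoto. The endoscopic classification of representations of non-quasi-split odd special orthogonal groups for generic parameters. {\em Int. Math. Res. Not.} (2024).

\bibitem[Li1]{Li1} W.-W.~Li. La formule des traces pour les rev\^etements de groupes r\'eductifs connexes II. Analyse harmonique locale. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 45} (2012).

\bibitem[Li2]{Li2} W.-W.~Li. Variation of additive characters in the transfer for $\Mp(2n)$. arXiv:2411.03091.

\bibitem[M1]{M1} C.~M\oe glin. Classification et changement de base pour les s\'eries discr\`etes des groupes unitaires $p$-adiques. {\em Pacific J. Math.} {\bf 233} (2007).

\bibitem[M2]{M2} C.~M\oe glin. Comparaison des param\`etres de Langlands et des exposants \`a l'int\'erieur d'un paquet de Langlands. {\em J. Lie Theory} {\bf 19} (2009).

\bibitem[M3]{M3} C.~M\oe glin. Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands. {\em Contemp. Math.} {\bf 614} (2014).

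\bibitem[MVW]{MVW} C.~M\oe glin, M.-F.~Vign\'eras and J.-L.~Waldspurger. {\em Correspondances de Howe sur un corps $p$-adique}. Lecture Notes in Math. 1291, 1987.

\bibitem[Mok]{Mok} C.~P.~Mok. Endoscopic classification of representations of quasi-split unitary groups. {\em Mem. Amer. Math. Soc.} {\bf 235} (2015).

\bibitem[MS]{MS} W.~M\"uller and B.~Speh. Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$. {\em Geom. Funct. Anal.} {\bf 14} (2004).

\bibitem[Pr]{Pr} D.~Prasad. On the self-dual representations of a $p$-adic group. {\em Int. Math. Res. Not.} (1999).

\bibitem[PR]{PR} D.~Prasad and D.~Ramakrishnan. Self-dual representations of division algebras and Weil groups: a contrast. arXiv:0807.0240.

\bibitem[RS]{RS} A.~Roche and S.~Spallone. Signs, involutions and Jacquet modules. arXiv:1204.4746.

\bibitem[SV]{SV} Y.~Sakellaridis and A.~Venkatesh. Periods and harmonic analysis on spherical varieties. {\em Ast\'erisque} {\bf 396} (2017).

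\bibitem[Sh]{Sh} F.~Shahidi. On certain $L$-functions. {\em Amer. J. Math.} {\bf 103} (1981).

\bibitem[Su]{Su} B.~Sun. Dual pairs and contragredients of irreducible representations. arXiv:0903.1418.

\bibitem[X1]{X1} {\em Self-dual representations of $\widetilde{\SL}(2)$}. Preprint, arXiv:2612.15346.

\bibitem[X2]{X2} {\em Distinguished self-dual representations of metaplectic $\GL(2)$}. Preprint, arXiv:2612.15399.

\end{thebibliography}

\end{document}
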